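# The Cheeger–Müller theorem for spaces with a stratum of horn singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the analytic torsion of a compact space whose singular set is a closed manifold $B$ of any dimension, and whose metric near $B$ is asymptotic to a bundle of horns $dx^2+g_B+x^{2\kappa}g_Z$, $\kappa>1$. For an arbitrary flat Hermitian bundle, and without the Witt condition, we prove that the torsion exists and compute it in terms of torsions of closed manifolds. This gives a Cheeger–Müller theorem with an explicit anomaly, in which the positive spectrum of the links plays no role.

## 1. Introduction

Let $M$ be a compact manifold whose boundary $W$ fibres over a closed manifold $B$, with closed fibre $Z$. Collapsing the fibres produces a space with singular stratum $B$ and link $Z$. Its geometry is described by a metric on the interior $X$ of $M$ that is asymptotic near $W$ to $dx^2+g_B+x^{2\kappa}g_Z$. For $\kappa=1$ the singularity is a cone or a wedge. For $\kappa>1$ it is a horn, also called an incomplete cusp edge. Horns go back to Cheeger [Che2], and the index theory of isolated horns is in [LP]. For general $B$, Gell-Redman and Swoboda [GS] constructed the heat kernel assuming the Witt condition and $\kappa\geq3$, and Liu [Liu] proved index formulas.

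The theorem of Cheeger and Müller [Che1, Mul1, Mul2], generalised by Bismut and Zhang [BZ], compares the analytic torsion [RS] of a closed manifold with its Reidemeister torsion. It has been extended to isolated cones in [HS, Lud]. For wedges, the dependence on the metric is studied in [MaV]. Albin, Rochon and Sher [ARS2] proved a Cheeger–Müller theorem for wedges when $M$ and $B$ have odd dimension, the bundle is acyclic on the links, and a spectral gap condition holds. They treat complete fibred cusps in [ARS1]. For horns, the only result we know is that of Spreafico [Spr, §7.3]. There $B$ is a point, the metric is a warped product near it, and the bundle is orthogonal and trivial on the link.

The purpose of this paper is to remove these three restrictions. The stratum has any dimension. The metric may be perturbed, in a class containing those of [GS] and [Spr]. The flat bundle $F$ and its Hermitian metric are arbitrary. We also allow every ideal boundary condition given by a flat subbundle of the middle cohomology of the links.

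To state the result, write $\ell$ for the logarithm of the square of a Ray–Singer metric. Let $f=\dim Z$, and let $H^q\to B$ be the flat bundle with fibre $H^q(Z;F)$, of rank $\beta_q$. Let $H^q_+\subset H^q$ be the part retained by the ideal boundary condition, and $H^q_-=H^q/H^q_+$. Let $\widehat M_r$ be the closed manifold obtained by cutting $X$ at $x=r$ and doubling. Theorem 5.4.1 says that
$$2\ell(X)=\lim_{r\to0}\ell(\widehat M_r)+\sum_q(-1)^q\big(\ell(B;H^q_+)-\ell(B;H^q_-)\big)+\chi(B)\Lambda,\tag{1.1}$$
where
$$\Lambda=\sum_{q=0}^f(-1)^q\beta_q\log\frac{4^{\nu_q-1}\Gamma(\nu_q)^2}{\pi},\qquad \nu_q=\frac{1+\kappa|f-2q|}{2}.\tag{1.2}$$
If $\dim X$ is odd, or if the metric of $F$ is unimodular (flat on $\det F$), then $\ell(\widehat M_r)$ does not depend on $r$. Every torsion on the right of (1.1) belongs to a closed manifold, so the classical theorems apply and give the Cheeger–Müller theorem for $X$, Theorem 5.4.2.

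Some remarks on the anomaly are in order. It vanishes if $\dim B$ is odd, or if $F$ is acyclic on the links. In the setting of [Spr] we have $\beta_q=\beta_{f-q}$. Then $\Lambda=0$ for odd $f$, while for even $f$ the number $-\Lambda/4$ is the term $A_{\rm analy}$ found there. The hypothesis $\kappa>1$ is essential, since for cones there is a further term depending on the positive spectrum of the link [MuV, HS].

Separation of variables is not available in this generality, and we use no result of [Spr]. After the preliminaries of Sections 2 and 3, we prove the main estimate in Section 4. We deform the metric near a point with one parameter for each direction transverse to the links. The heat supertrace is even in each parameter and vanishes with it, and this replaces a full expansion of the heat kernel. The argument is a quantitative form of Gilkey's use of products with a circle [Gil].

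In Section 5 we cut off the horn and shrink its links. The cutting follows Vishik [Vis] and Lesch [Les2]. The shrinking is an adiabatic limit; for smooth fibrations compare [LST, Ma]. Both are handled by one lemma on Hilbert complexes, proved in Appendix A. Appendix B contains the one-dimensional computation that produces $\Lambda$. Singular links and intersecting strata are not considered.

## 2. Spaces with horn type singularities

### 2.1. Underlying geometry

Let $\pi:W=\partial M\to B$ be as above, with $b=\dim B$ and $n=\dim M=b+f+1$. No orientability is assumed. We take $B$ connected. In general each component may have its own link and exponent, and the contributions add. Let $F$ be a flat complex vector bundle on $M$. On a collar $[0,1)_x\times W$ we identify it with the pull back of $F|_W$.

Fix a metric $g_B$ on $B$ and a Hermitian metric $g_0^F$ on $F|_W$. Fix also a horizontal distribution on $W$ and a vertical metric $g_Z$, extended by zero on horizontal vectors. We use coordinates $y$ on $B$ and $z$ on $Z$. A function on the collar is *conormal* if it stays bounded under repeated application of $x\partial_x$ and of vector fields on $W$.

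**Definition 2.1.1.** A pair $(g,g^F)$ of smooth metrics on $X$ and $F$ is a *horn metric* of exponent $\kappa>1$ if, for some $\tau>0$ and for small $x$,
$$g=dx^2+\pi^*g_B+x^{2\kappa}(g_Z+x^\tau \mathsf k')+x^\kappa \mathsf e',\qquad g^F=g^F_0+x^\tau \mathsf k^F .$$
Here $\mathsf k'$ and $\mathsf k^F$ are conormal families of tensors on $W$, and $\mathsf e'$ has conormal components in the frame $(\partial_x,\partial_y,x^{-\kappa}\partial_z)$.

Fix a smooth cutoff $0\le\psi\le1$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For small $r>0$ put
$$h_r=\psi(4x/r)\,x^\kappa+(1-\psi(4x/r))\,r^\kappa,$$
$$g_r=\psi(x/2r)\,(dx^2+\pi^*g_B+h_r^2g_Z)+(1-\psi(x/2r))\,g .$$
Writing $g^F=g_0^F(\mathsf a\,\cdot,\cdot)$, put $g_r^F=g_0^F(\mathsf a^{1-\psi(x/2r)}\cdot,\cdot)$. The pair $(g_r,g_r^F)$ is a horn metric, and it is a product for $r/2\le x\le 2r$. It is unimodular if $g^F$ is.

We give this metric to the *finite horn* $C_r=\{x\le r\}$ and to $M_r=X-\{x<r\}$. Their doubles along $\{x=r\}$ are denoted by $P_r=(0,2r)\times W$ and $\widehat M_r$. On $P_r$ the function $h_r$ is extended by reflection.

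### 2.2. The intersection de Rham complex

Forms on $W$ are graded by the vertical degree $\mathsf N_Z$, and $d=d_Z+\nabla+R$. The three terms change $\mathsf N_Z$ by $1,0,-1$. Here $\nabla$ is a connection over $B$, and $R$ is the contraction with the curvature of the horizontal distribution [BL]. The flat bundles $H^q$ carry the $L^2$ metrics of the harmonic forms for $g_Z$ and $g_0^F$.

If $f$ is even, fix a flat subbundle $V\subset H^{f/2}$, as in [Che2, ALMP]. Put $H^q_+=H^q$, $V$ or $0$ according as $q<f/2$, $q=f/2$ or $q>f/2$. Give $H^q_-=H^q/H^q_+$ the quotient metric.

Let $\mathcal F^q_-$ consist of the forms on $W$ of vertical degree at most $q$ whose component of degree $q$ is $d_Z$-closed. Let $\mathcal F^q_+$ consist of those for which the class of that component lies in $\Omega(B;H^q_+)$. These are subcomplexes:
$$\mathcal F^0_+\subset\mathcal F^0_-\subset\mathcal F^1_+\subset\dots\subset\mathcal F^f_-=\Omega(W;F).\tag{2.1}$$
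Taking the class of the top component maps the successive quotients onto $\Omega(B;H^q_\pm)[-q]$. The kernels are acyclic, since $d_Z$ maps forms modulo closed forms bijectively onto exact forms.

Put $\mathcal F=\mathcal F_+^{\lfloor f/2\rfloor}$. We use the convention $\det H=\bigotimes_i(\det H^i)^{(-1)^i}$. All isomorphisms of determinant lines come from long exact sequences, and their signs are irrelevant. By (2.1),
$$\det H(\mathcal F)\cong\lambda_+,\qquad \det H(\Omega(W;F)/\mathcal F)\cong\lambda_-,\qquad \lambda_\pm=\bigotimes_q\det H(B;H^q_\pm)^{(-1)^q}.$$

Let $\mathcal A'$ be the complex of smooth forms on $X$ that are pulled back from $W$ near $x=0$. It computes $H(M;F)$. Let $\mathcal A$ be the subcomplex of those pulled back from $\mathcal F$, and put $IH=H(\mathcal A)$. The exact sequences
$$0\to\Omega_c(X;F)\to\mathcal A\to\mathcal F\to0,\qquad 0\to\mathcal A\to\mathcal A'\to\Omega(W;F)/\mathcal F\to0,\tag{2.2}$$
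and that of the pair $(\widehat M_r,M_r)$, give
$$(\det IH)^{2}\cong\det H(M,W)\otimes\det H(M)\otimes\lambda_+\otimes\lambda_-^{-1}\cong\det H(\widehat M_r)\otimes\lambda_+\otimes\lambda_-^{-1}.\tag{2.3}$$
Formula (1.1) is understood through (2.3).

### 2.3. Square integrable forms

Forms of vertical degree at most $f/2$ pulled back from $W$ are square integrable near $x=0$. Let $\mathcal C(X)$ be the Hilbert complex [BrL] obtained by closing $d$ on $\mathcal A$. Put $D=d+d^*$ and $\Delta=D^2$. The same definition applies to $P_r$ and to the models used below.

The domain of $d$ depends only on the quasi-isometry class of the metrics. The domains of $d$ and $d^*$ are preserved by Lipschitz functions of $(x,y)$. To see this, approximate such a function by smooth ones with bounded gradient that are independent of $x$ near $0$. For the product of a horn with a torus, Fourier series show that the complex is the tensor product of those of the factors.

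If $Y$ is one side of the cut $\{x=r\}$, let $\mathcal C(Y)$ consist of the restrictions to $Y$ of the elements of the domain of $d$. Let $\mathcal C(Y,W)$ consist of the elements supported in $Y$. For $g_r$ these are the usual absolute and relative complexes. They are also the even and the odd parts of the complex of the double of $Y$.

## 3. Spectral properties of the Hodge Laplace operator

### 3.1. The horn over a point

Let $B$ be a point, and give $P_r$ the metric $dx^2+\lambda^2h_r^2g_Z$, with $0<\lambda\le1$. The Hodge decomposition of $Z$ splits $\mathcal C(P_r)$ into a fibrewise harmonic part and its complement $\mathcal C^\perp$. The harmonic part is the sum of the $H^q_\pm$ tensored with the doubles of the complexes $\mathcal I^q_\pm$ of Appendix B.

**Lemma 3.1.1.** *Uniformly in $\lambda$ and $0<s\le1$, we have $\operatorname{Tr}e^{-s\Delta}\le Cs^{-(f+1)/2}$. On $\mathcal C^\perp$ the bound improves by a factor $e^{-cs/\lambda^2}$.*

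*Proof.* For the harmonic part see Appendix B. For $\mathcal C^\perp$ we may assume $\lambda$ small, by Lemma A.2.1(i). Restrict to an eigenspace of $\Delta_Z$ with eigenvalue $\mu^2>0$, and conjugate by $(\lambda h_r)^{f/2-\mathsf N_Z}$. Then
$$D=(dx\wedge-\iota_{\partial_x})\partial_x+\frac{h_r'}{h_r}(dx\wedge+\iota_{\partial_x})(\mathsf N_Z-f/2)+\frac{1}{\lambda h_r}D_Z .$$
Let $\varrho$ be the distance from the ends. Since $h_r'$ and $h_r/\varrho$ are bounded,
$$D^2=-\partial_x^2+(\lambda h_r)^{-2}\big(\mu^2+O(\lambda\mu+\lambda^2)\big).$$
Hence, for compactly supported $u$,
$$\|Du\|^2\geq\|u'\|^2+\tfrac12\mu^2\|u/\lambda h_r\|^2.\tag{3.1}$$
By cutting off, (3.1) extends to all $u$ with $u/\varrho$ and $Du$ in $L^2$.

Now suppose only that $u,Du\in L^2$, and apply (3.1) to $\phi u$, where $\phi=\min(1,j\varrho)$. We have $\|D(\phi u)\|\le\|Du\|+C\lambda\|\phi u/\lambda h_r\|$, and the last term can be absorbed. Letting $j\to\infty$ gives $u/h_r\in L^2$. So compactly supported sections form a core, and (3.1) holds on the whole domain. The min-max principle, and summation over $\mu$, conclude the proof. ∎

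**Remark 3.1.2.** The proof shows that $d$ has only one closed extension on $\mathcal C^\perp$. By Appendix B the same holds on the harmonic part, except in vertical degree $f/2$. By Fourier series and a partition of unity on $B$, the choices $V=0$ and $V=H^{f/2}$ therefore give $d_{\min}$ and $d_{\max}$ on $X$. These correspond to the two middle perversities of [Spr].

### 3.2. Three families of metrics

In each of the following families the inner product has the form $\langle G\,\cdot,\cdot\rangle$, and $\alpha$ denotes the logarithmic derivative of $G$.

1. **Family I.** The space $X$ with the metrics $(1-u)(g_r,g_r^F)+u(g,g^F)$, for $0\le u\le1$. Here $\alpha=G^{-1}\partial_uG$, and we set $\epsilon=1$.
2. **Family II.** The space $P_r$ with the metrics $dx^2+\pi^*g_B+\epsilon^2h_r^2g_Z$ and $g_0^F$, for $0<\epsilon\le1$. Here $G=\epsilon^\alpha$, with $\alpha=f-2\mathsf N_Z$.
3. **Family III.** The space $P_r$ when $Z$ is a point, so that $V\subset F$. Here $G=\epsilon^\alpha$, where $\alpha$ is twice the orthogonal projection on $V$.

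Put $h=\epsilon x^\kappa$. Near $y_0\in B$, use normal coordinates, and trivialise $\pi$ and $F$ by radial parallel transport. In the frame $(\partial_x,\partial_y,h^{-1}\partial_z)$, the metric and its variation have matrices
$$\operatorname{diag}\big(1,\ 1+\gamma(y),\ \mathsf k\big)+h\,\mathsf e,\qquad \operatorname{diag}(0,0,\dot{\mathsf k})+h\,\dot{\mathsf e},\qquad \gamma=O(|y|^2).\tag{3.2}$$
The quantities $\mathsf k^{\pm1},\mathsf e,(g^F)^{\pm1},\dot{\mathsf k},\dot{\mathsf e},\dot g^F$ are conormal, uniformly in $y_0,u,\epsilon$ and $r$. On $P_r$ we use (3.2) for $x\le3r/2$, and the reflection elsewhere.

In Family III we choose the flat frame of $F$ orthonormal at $y_0$. The bounds are then uniform because, in frames adapted to $V\oplus V^\perp$ and orthonormal for $G$, the only entry of the connection that depends on $\epsilon$ is multiplied by $\epsilon$.

In Family I, $\dot{\mathsf k}$ and $\dot g^F$ are $x^\tau$ times conormal near $x=0$. In Families II and III, $\mathsf e$ and $\dot{\mathsf e}$ have no $dx$ components, and $\mathsf k,g^F,\dot{\mathsf k},\dot g^F$ are independent of $x$ near $0$.

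**Lemma 3.2.1.** *In each family $\operatorname{Tr}e^{-t\Delta}\le Ct^{-n/2}$ for $t\le1$, uniformly in $u$ and $\epsilon$.*

*Proof.* Take a finite partition $\sum\phi_i^2=1$, depending only on $(x,y)$ in the collar. Then $\sum\|D(\phi_iv)\|^2\le2\|Dv\|^2+C\|v\|^2$. Each support embeds isometrically either in a closed manifold, or in a model uniformly quasi-isometric to the product of a torus with the space of Lemma 3.1.1. Apply that lemma, Lemma A.2.1(i) and the min-max principle. ∎

### 3.3. Locality

Commutators of $D$ with Lipschitz functions of $(x,y)$ are bounded by their gradients. So $e^{isD}$ has finite propagation speed in $(x,y)$, as well as in the interior [CGT].

Split $e^{-s\lambda^2}$ into a function whose Fourier transform has small support and a remainder that is $O(s^J(1+\lambda^2)^{-n})$ for every $J$. It follows that if two of our spaces agree on a fixed neighbourhood of the support of a bounded endomorphism $\phi$, then
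$$\big|\operatorname{Str}(\phi e^{-s\Delta_1})-\operatorname{Str}(\phi e^{-s\Delta_2})\big|\le C_J\,s^J\|\phi\|\sum_{i=1,2}\operatorname{Tr}(1+\Delta_i)^{-n}.\tag{3.3}$$
We apply this after rescaling lengths by $\rho=t^{1/2-\delta}$, so that $s=t^{2\delta}$. By Lemma 3.2.1 the error is then $O(t^\infty)$.

## 4. The heat supertrace near the singularity

### 4.1. The main estimate

Let $\sum_j t^{(j-n)/2}a_j$ be the local expansion of the heat kernel on the diagonal. Put
$$S_0=0,\qquad S_0=\sum_q(-1)^q\beta_q|f-2q|,\qquad S_0=2\operatorname{rk}V$$
in Families I, II, III respectively.

**Proposition 4.1.1.** *Let $r$ be small. There is $\delta>0$ such that, uniformly in $u$ and $\epsilon$,*
$$\operatorname{Str}(\alpha e^{-t\Delta})=\sum_{j=0}^nA_j\,t^{(j-n)/2}+\chi(B)S_0+O(t^\delta),\qquad A_j=\int\operatorname{str}(\alpha a_j).$$
*Moreover $|A_j|\le C\epsilon(r^{\kappa-1}+r)$, with $C$ independent of $r$.*

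The proof occupies the rest of this section. Since $\alpha$ is pointwise linear in $(\dot{\mathsf k},\dot{\mathsf e},\dot g^F)$, multiplying it by a conormal function preserves the form (3.2). On $P_r$ we use a symmetric partition of unity to work at one end, and double the result.

### 4.2. Cancellation on a model

Let $\mathbb T=\mathbb R/8\mathbb Z$. Let $\varsigma:\mathbb T\to[-3,3]$ be smooth and odd, with $\varsigma(\xi)=\xi$ for $|\xi|\le2$. Fix $(x_0,y_0)$ and a small scale $\rho$, with $\rho\le x_0/10$ and $h(x_0)\le C\rho$. Put
$$\mu_0=(\rho^2x_0^{-2}+\epsilon\rho)^{1/2},\qquad \mu_1=\dots=\mu_b=\rho^{1/2}.$$
Indices $a$ run from $0$ to $b$, and the index $0$ refers to $x$.

For $|\eta_a|\le\mu_a$, set $v_a=\eta_a/\mu_a$. Define metrics and their variations on $\mathbb T^{b+1}\times Z$ as follows.

1. In (3.2), $g^F$ and $\dot g^F$, substitute $x=x_0+\rho v_0\varsigma(\xi_0)$ and $y_i=\rho v_i\varsigma(\xi_i)$.
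2. Multiply each entry of $\gamma$, $h\mathsf e$ and $h\dot{\mathsf e}$ by $v_a$, once for each index $a$ that it carries.
3. Read the matrices in the frame $(\partial_\xi,\rho h^{-1}\partial_z)$.

The resulting family has four properties.

- **(a)** For $\eta=\mu$ it coincides, where all $|\xi_a|\le2$, with the original data rescaled by $\rho$.
- **(b)** The reflection $\xi_a\mapsto-\xi_a$ changes $\eta_a$ into $-\eta_a$.
- **(c)** For $\eta_a=0$ the model is a product with the $a$-th circle, and the variation is trivial on that factor.
- **(d)** The metrics are uniformly equivalent to the product of the flat torus with $(h(x_0)/\rho)^2\mathsf k(x_0,y_0)$. Relative to this product, all $\eta$-derivatives of $G$ and $\alpha$ are uniformly bounded.

Only the derivative bounds need comment. On the substituted arguments, $\partial_{\eta_0}$ acts as $(\rho/\mu_0)\varsigma\,\partial_x$, with $\rho/\mu_0\le x_0$, and $\partial_{\eta_i}$ acts as $\rho^{1/2}\varsigma\,\partial_{y_i}$. The entry $v_iv_j\gamma_{ij}$ equals $\eta_i\eta_j\rho^{-1}\gamma_{ij}(\rho^{1/2}\eta\varsigma)$, which has bounded derivatives because $\gamma=O(|y|^2)$. Finally, $\mu_a^2\ge\rho$ for every index $a$ that occurs in $\mathsf e$ or $\dot{\mathsf e}$. So the factors $h/\mu_a$ and $h/\mu_a\mu_{a'}$ are bounded.

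Let $\phi=\psi(2|\xi_0|)\,\psi(2|(\xi_1,\dots,\xi_b)|)$, and define on the model
$$\Phi(\eta)=\operatorname{Str}(\phi\,\alpha\,e^{-s\Delta}),\qquad 0<s\le1 .$$
By (d) and Lemma A.2.1(ii), all derivatives of $\Phi$ are $O(s^{-n/2})$. By (b), $\Phi$ is even in each $\eta_a$. By (c), it vanishes when $\eta_a=0$: in that case the odd invertible operator $d\xi_a\wedge+\iota_{\partial_{\xi_a}}$ commutes with $\phi$, $\alpha$ and $\Delta$. Taylor's formula in each variable gives
$$|\Phi(\mu)|\le\prod_a\mu_a^2\ \sup|\partial^2_{\eta_0}\cdots\partial^2_{\eta_b}\Phi|\le C\rho^{b+1}(\rho x_0^{-2}+\epsilon)\,s^{-n/2}.\tag{4.1}$$

For $\rho=h(x_0)$ the models are bounded in $C^\infty$ in all variables. The same argument then applies to the local invariant $\operatorname{str}(\alpha a_j)$ at $\xi=0$. Undoing the scaling, and using that the fibres have volume $O(h^f)$, we obtain
$$\int_{Z}|\operatorname{str}(\alpha a_j)|\le C_j\,h^{n-j}(hx^{-2}+\epsilon).\tag{4.2}$$
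Integration over $x\le4r$ proves the bound for $A_j$. This uses $\kappa>1$.

### 4.3. Away from the tip

Put $\rho_i=t^{1/2-\delta_i}$ and $s_i=t^{2\delta_i}$, for $i=1,2$. We first take $\delta_1>0$ small, and then $\delta_2>0$ much smaller. For small $t$, split $\alpha$ by the partition
$$1=\psi(x/\rho_1)+(1-\psi(x/\rho_1))\psi(h/\rho_2)+(1-\psi(h/\rho_2)).$$
We call its three terms the tip, the middle zone and the outer zone. With $\mathcal E=\rho_2^{1-1/\kappa}+\rho_2^{1/\kappa}$, direct integration gives, uniformly in $\epsilon\le1$,
$$\int_{h\le2\rho_2}(hx^{-2}+\epsilon)\,dx\le C\mathcal E,\qquad \int_{h\ge\rho_2}\frac{\rho_2}{h}(hx^{-2}+\epsilon)\,dx\le C\mathcal E.\tag{4.3}$$

*The outer zone.* The metrics have bounded geometry at scale $h$. Hence the local expansion truncated at order $J$ has remainder $O(t^{-n/2}(\sqrt t/h)^J)=O(t^{-n/2}s_2^{J/2})$. This is $O(t)$ for large $J$.

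By (4.2) and (4.3), the terms with $n<j<J$ contribute $O(\mathcal E)$. Removing the cutoff from the terms with $j\le n$ costs $O(s_2^{-n/2}\mathcal E)$. So this zone contributes $\sum_{j\le n}A_jt^{(j-n)/2}+O(t^\delta)$.

*The middle zone.* Centre the function $\phi$ at $(x_0,y_0)$, at scale $\rho_2$. Its integral over all centres is $\rho_2^{b+1}m(y)$. Here $m^{\pm1}$ have uniformly bounded derivatives, as one sees in normal coordinates at $y$. Absorb $m^{-1}$ into $\alpha$. By (3.3), (4.1) and (4.3), the contribution is at most
$$Cs_2^{-n/2}\int_{x\ge\rho_1/2,\ h\le C\rho_2}(\rho_2x^{-2}+\epsilon)\,dx+O(t^\infty)\le Cs_2^{-n/2}(\rho_2/\rho_1+\mathcal E)+O(t^\infty).$$
This is $O(t^\delta)$ by the choice of $\delta_2$.

### 4.4. The tip

Repeat the construction of Section 4.2 at scale $\rho_1$, deforming only in the directions of $B$. Thus $x=\rho_1\xi_0$ and $v_0=1$. The model is $(0,8]\times\mathbb T^b\times Z$, with the given ideal boundary condition at $0$ and the absolute condition at $8$. In $\phi$ we replace the first factor by $\psi(\xi_0)$.

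The reference metric in (d) is now the product of $\mathbb T^b$ with a horn whose warping function is $\lambda\xi_0^\kappa$, where $\lambda=\epsilon\rho_1^{\kappa-1}$. Lemma 3.1.1 supplies its heat trace bound. As before, $|\Phi(\mu)|\le C\rho_1^bs_1^{-n/2}$. Up to $O(t^\infty)$, the contribution of the tip is $\rho_1^{-b}\int_B\Phi(\mu)\,dy_0$.

In Family I, $\alpha$ and its $\eta$-derivatives are $O(\rho_1^\tau+\rho_1^{\kappa-1})$. The bound for $\Phi$ gains this factor, so the tip contributes $O(t^\delta)$.

In Families II and III, introduce a further parameter $\vartheta\in[0,1]$. Replace $y$ by $\vartheta y$ in $\mathsf k,g^F,\dot{\mathsf k},\dot g^F$, and multiply $\mathsf e,\dot{\mathsf e}$ by $\vartheta$. Leave $\gamma$ and $m$ unchanged. Properties (b)–(d) persist, and a derivative in $\vartheta$ gains a factor $O(\rho_1^{1/2}+\rho_1^{\kappa-1})$. Applying Taylor's formula to $\partial_\vartheta\Phi$, we see that we may take $\vartheta=0$, at a total cost $O(t^\delta)$.

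For $\vartheta=0$ the model is a product, so $\Phi(\mu)$ is the product of a supertrace on $\mathbb T^b$ and one on the horn over the fibre at $y_0$. In the second factor, $\mathcal C^\perp$ contributes $O(t^\infty)$ by Lemma 3.1.1, since $s_1/\lambda^2$ is at least a negative power of $t$. The harmonic part is independent of $y_0$, and by (B.1) it equals $\frac12S_0+O(s_1^{1/2})$.

By (3.3), the first factors integrate to $\operatorname{Str}e^{-t\Delta_B}=\chi(B)$, up to $O(t^\infty)$. So each end of $P_r$ contributes $\frac12\chi(B)S_0+O(t^\delta)$. This proves Proposition 4.1.1. ∎

## 5. The analytic torsion

### 5.1. Torsion zeta function and Ray–Singer metric

The torsion zeta function of a Hilbert complex is $\zeta(s)=\sum_q(-1)^qq\,\zeta(s,\Delta^{(q)})$. When it continues regularly to $s=0$, the analytic torsion and the Ray–Singer metric on $\det H$ are
$$\log T=\tfrac12\zeta'(0),\qquad \|\cdot\|^{RS}=|\cdot|_{L^2}/T .$$
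We put $\ell=\log(\|\cdot\|^{RS})^2$.

Appendix A defines a regularised version $\ell_t$, which always exists, and a relation $\simeq$ of equality up to negligible functions of $t$. To prove that $\ell$ exists and compute it, it is enough to show that $\ell_t\simeq$ a constant.

By Lemma A.2.1(iii) and Proposition 4.1.1 for Family I,
$$\ell_t(X,g)-\ell_t(X,g_r)\simeq\int_0^1A_n\,du=O(r^{\kappa-1}+r).\tag{5.1}$$

### 5.2. Cutting along a product neck

The next lemma is the gluing formula of [Vis, Les2]. We include a proof because [Les2] assumes full heat expansions, which we have not established.

**Lemma 5.2.1.** *Let $Y$ be $(X,g_r)$ or $\widehat M_r$, and let $Y^\pm$ be the two sides of $\{x=r\}$, in either order. With respect to the sequence $0\to\mathcal C(Y^+,W)\to\mathcal C(Y)\to\mathcal C(Y^-)\to0$,*
$$\ell_t(Y)\simeq\ell_t(Y^-)+\ell_t(Y^+,W)+\chi(W;F)\log2 .$$

*Proof.* We apply Lemma A.3.1. Let $\alpha$ be twice the characteristic function of $Y^+$, and let $\mathcal C_0=\mathcal C(Y^-)\oplus\mathcal C(Y^+,W)$. Put $\epsilon=\tan\theta$.

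Fold the neck, so that a form on it becomes a pair $(u_-,u_+)$ on a half cylinder. The domain of $d_\epsilon$ imposes the absolute condition on $\cos\theta\,u_-+\sin\theta\,u_+$ and the relative condition on $-\sin\theta\,u_-+\cos\theta\,u_+$. Rotate the pair by $\theta$ times a cutoff equal to $1$ at the cut. This is a unitary operator $1+O(\theta)$, and it transforms $d_\epsilon$ into $d_0$ plus a bounded operator $O(\theta)$. Hence (A.3) holds.

Extend the harmonic forms of $\mathcal C(Y^-)$ to elements of $\mathcal C(Y)$, and give them weight $0$. Their differentials are closed elements of $\mathcal C(Y^+,W)$. Choose a finite-dimensional quasi-isomorphic subcomplex of $\mathcal C(Y^+,W)$ containing these differentials, and give it weight $2$. Together these elements span the required complex $E$. Here $S=\operatorname{Str}(\alpha e^{-t\Delta_0})$.

By (3.3), up to $O(t^\infty)$, we may compute $\operatorname{Str}(\alpha e^{-t\Delta_\epsilon})-S$ with $Y^\pm$ replaced by equal cylinders having absolute conditions at their far ends. There the complex splits into two summands, of Euler characteristics $\chi(W;F)$ and $0$. The difference is then exactly $2\sin^2\theta\,\chi(W;F)$. Finally, $\int_0^12\epsilon(1+\epsilon^2)^{-1}d\epsilon=\log2$. ∎

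### 5.3. The analytic torsion of the finite horn

Pull back embeds $\mathcal F$ in $\mathcal C(C_r)$. With $\phi=\psi(4x/r)$, put
$$\mathcal B=\phi\,\mathcal F+\phi'dx\wedge\Omega(W;F)\subset\mathcal C(C_r,W).$$
Taking the second component modulo $\mathcal F$ is a quasi-isomorphism from $\mathcal B$ to $(\Omega(W;F)/\mathcal F)[-1]$.

**Proposition 5.3.1.** *Both inclusions are quasi-isomorphisms. On $\lambda_+\otimes\lambda_-^{-1}$ we have*
$$\ell_t(C_r)+\ell_t(C_r,W)+\chi(W;F)\log2\simeq\sum_q(-1)^q\big(\ell(B;H^q_+)-\ell(B;H^q_-)\big)+\chi(B)\Lambda+c_r,$$
*where $c_r=O(r^{\kappa-1}+r)$ is independent of $t$.*

*Proof.* We apply Lemma A.3.1 to the even and odd parts of $\mathcal C(P_r)$, first for Family II and then for Family III.

*Step 1: convergence of the resolvents.* In Family II,
$$d_\epsilon=\epsilon^{-1}d_Z+dx\wedge\partial_x+\nabla+\epsilon R .$$
Let $\Pi$ be the fibrewise harmonic projection for $g_Z,g_0^F$, and put $\mathsf K=d_Z^*\Delta_Z^{-1}(1-\Pi)$. These operators are independent of $x$ and preserve $\mathcal A$. They, and their supercommutators with $\nabla$ and $R$, are smooth families of vertical pseudodifferential operators of order at most $0$. None of them raises the vertical degree, so all are bounded for the horn metric.

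Let $d_0$ be the closure of $dx\wedge\partial_x+\Pi\nabla\Pi$ on $\Pi\mathcal A$. In operator norm,
$$\epsilon(d_\epsilon\mathsf K+\mathsf Kd_\epsilon)=1-\Pi+O(\epsilon),\qquad[d_\epsilon,\Pi]=O(1),\qquad\Pi d_\epsilon\Pi=d_0+O(\epsilon).$$
The last two relations show that $\Pi$ maps the domain of $D_\epsilon$ onto that of $D_0$. Pairing the first with $u$ in the domain of $D_\epsilon$ gives
$$\|(1-\Pi)u\|^2\le C\epsilon\|u\|\,(\|D_\epsilon u\|+\|u\|).$$
For $u=(D_\epsilon-i)^{-1}v$ we therefore have $\|(1-\Pi)u\|\le C\epsilon^{1/2}\|v\|$. Then also $(D_0-i)\Pi u=\Pi v+O(\epsilon^{1/2}\|v\|)$. Together with Lemma 3.2.1, this proves (A.3).

The limit is a direct sum over $q$. For $q\ne f/2$, the summand is the tensor product of the de Rham complex of $(B,H^q)$ with the corresponding complex $\mathcal I^q_\pm$. For $q=f/2$ it is, up to a shift of degree, the complex of Family III at $\epsilon=1$, with coefficients in $H^{f/2}$.

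In that family, conjugation by $\epsilon^{\alpha/2}$ multiplies the component $V^\perp\to V$ of the connection by $\epsilon$. So (A.3) holds again. After both limits we are left with
$$\bigoplus_{q,\pm}\Omega(B;H^q_\pm)[-q]\otimes\mathcal I^q_\pm,\tag{5.2}$$
with absolute or relative condition at $x=r$.

*Step 2: finite-dimensional models.* We construct a subcomplex $E'\subset\Omega(W;F)$ by induction along (2.1). At each step, lift a basis of the cohomology $H(B;H^q_\pm)$ of the quotient. The differential of a lift is closed and lies in the preceding step of the filtration. By induction we can correct the lift, by an element of that step, so that its differential lies in the part of $E'$ already constructed. By the five lemma, $E'$ meets each step of (2.1) in a quasi-isomorphic subcomplex. Moreover $\det E'=\lambda_+\otimes\lambda_-$.

Put $E'_+=E'\cap\mathcal F$. We use $E=E'_+$ in the absolute case, and $E=\phi E'_++\phi'dx\wedge E'$ in the relative case. These are quasi-isomorphic subcomplexes of $\mathcal F$ and $\mathcal B$.

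For Family II, give weight $f-2q$ to the elements formed from a basis element $e$ introduced at the step $\mathcal F^q_\pm$. Then $\epsilon^{q-f/2}\epsilon^{\alpha/2}e$ converges to the top component of $e$, and $\Pi$ takes this to its class in $\Omega(B;H^q)$.

For Family III, use the resulting elements with $q=f/2$. Give weight $2$ to those from the step $\mathcal F^q_+$, and weight $0$ to those from $\mathcal F^q_-$.

The final limit map into (5.2) is a quasi-isomorphism by the Künneth formula. So Lemma A.3.1 applies to Family III. Its first assertion supplies the quasi-isomorphism needed in middle degree, and the lemma then applies to Family II. This proves the first claim of the proposition.

*Step 3: evaluation.* In both families the absolute and relative values of $S$ add up to $\chi(B)S_0$. Insert Proposition 4.1.1 in (A.4). The terms with $j<n$ are negligible, and the remainder contributes $O(t^\delta|\log t|)$. The term with $j=n$ contributes
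$$\int_0^1A_n\,\frac{d\epsilon}{\epsilon}=O(r^{\kappa-1}+r).$$
It remains to evaluate $\ell_t$ on (5.2). The Euler characteristics of the absolute and relative complexes $\mathcal I^q_\pm$ add up to $\pm1$. By (A.2) and Lemma B.1.1, the sum of the absolute and relative values is
$$\sum_q(-1)^q\big(\ell(B;H^q_+)-\ell(B;H^q_-)\big)+\chi(B)\Big(\Lambda-\log2\sum_q(-1)^q\beta_q\Big),$$
up to negligible terms. Since $\chi(W;F)=\chi(B)\sum_q(-1)^q\beta_q$, the result follows. ∎

### 5.4. Analytic torsion and Cheeger–Müller theorem on $X$

We use two results of Bismut and Zhang [BZ, Theorems 0.1 and 0.2], for a flat Hermitian bundle $E$ on a closed manifold $Y$.

- **(BZ1)** If $\dim Y$ is odd, $\ell(Y;E)$ is independent of both metrics. In general, multiplying the squared metric of $\det E$ by $e^{\varphi}$, through a change of the metric of $E$, adds $\int_Y\varphi\operatorname{Eul}(Y)$ to $\ell(Y;E)$. Here $\operatorname{Eul}(Y)$ is the Euler form.
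- **(BZ2)** The logarithm of the ratio of the Ray–Singer and Milnor metrics is the integral of the form $d\log|\cdot|^2_{\det E}$ against a current independent of $E$. If the metric of $\det E$ is flat, the Ray–Singer metric is the Reidemeister metric (see also [Mul2]).

**Theorem 5.4.1.** *Let $(g,g^F)$ be a horn metric of exponent $\kappa>1$, with any flat bundle $F$ and any choice of $V$. Then $\Delta$ has discrete spectrum, and $\mathcal C(X)$ has cohomology $IH$. The torsion zeta function extends meromorphically to a half plane $\operatorname{Re}s>-\delta$, and is regular at $0$. Under the isomorphism (2.3),*
$$2\ell(X)=\ell(\widehat M_r)+\sum_q(-1)^q\big(\ell(B;H^q_+)-\ell(B;H^q_-)\big)+\chi(B)\Lambda+O(r^{\kappa-1}+r).$$
*If $n$ is odd or $g^F$ is unimodular, then $\ell(\widehat M_r)$ is independent of $r$ and the error term is zero.*

*Proof.* Discreteness is Lemma 3.2.1. Consider the two exact sequences
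$$0\to\mathcal C(M_r,W)\to\mathcal C(X)\to\mathcal C(C_r)\to0,$$
$$0\to\mathcal C(C_r,W)\to\mathcal C(X)\to\mathcal C(M_r)\to0.$$
In (2.2) we may restrict to forms that are pull backs on all of $C_r$, without changing cohomology. The first sequence of (2.2) then maps to the first sequence above. By Proposition 5.3.1 and the five lemma, $\mathcal A\to\mathcal C(X)$ is a quasi-isomorphism.

The connecting map of the second sequence of (2.2) is $\omega\mapsto d(\phi\omega)\in\mathcal B$. That of the second sequence above sends a closed form $\omega\in\mathcal A'$ to $-\phi'dx\wedge\omega$. So these two long exact sequences also agree, up to signs. Thus the two sequences above induce (2.3).

Apply Lemma 5.2.1 to both of them, and to $\widehat M_r$. This gives
$$2\ell_t(X,g_r)\simeq\ell_t(\widehat M_r)+\ell_t(C_r)+\ell_t(C_r,W)+\chi(W;F)\log2 .$$
Now use Proposition 5.3.1, (5.1) and Lemma A.1.1. The last assertion follows from (BZ1) and (BZ2), on letting $r\to0$. ∎

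To give a combinatorial form of this result, consider the flat line bundle
$$\mathcal L=\bigotimes_q\big(\det H^q_+\otimes(\det H^q_-)^{-1}\big)^{(-1)^q}$$
on $B$. Suppose that $g^F$ is unimodular and that $\mathcal L$ has a flat metric $|\cdot|_0$. These are the conditions under which triangulations of $M$ and $B$ define Reidemeister metrics on $\det H(M)$, $\det H(M,W)$ and $\lambda_+\otimes\lambda_-^{-1}$. Through (2.3), the square root of their product is a metric $\|\cdot\|^R$ on $\det IH$. We call it the *intersection Reidemeister metric*.

**Theorem 5.4.2.** *With these assumptions, in every dimension,*
$$\log\frac{\|\cdot\|^{RS}}{\|\cdot\|^{R}}=\frac12\int_B\log\frac{|\cdot|_{L^2}}{|\cdot|_0}\,\operatorname{Eul}(B)+\frac14\chi(B)\Lambda,$$
*where $|\cdot|_{L^2}$ is the metric induced on $\mathcal L$ by the harmonic forms of the links. In particular, $\|\cdot\|^{RS}=\|\cdot\|^R$ if $\dim B$ is odd.*

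*Proof.* By (BZ2), $\ell(\widehat M_r)$ is given by the Reidemeister metric of $\widehat M_r$. That metric is the product of those of $M$ and $(M,W)$.

Change the metrics of the bundles $H^q_\pm$ conformally, so that they induce $|\cdot|_0$ on $\mathcal L$. By (BZ1), the original alternating sum in Theorem 5.4.1 exceeds the new one by $\int_B\log(|\cdot|^2_{L^2}/|\cdot|_0^2)\operatorname{Eul}(B)$. For the new metrics the integrals in (BZ2) cancel in the alternating sum. So that sum is given by the Reidemeister metric of $\lambda_+\otimes\lambda_-^{-1}$. Since $2\ell(X)=4\log\|\cdot\|^{RS}$, the formula follows. ∎

**Remark 5.4.3.** If $F$ is acyclic on the links, only the first term on the right of (1.1) remains. For unimodular $g^F$, the Ray–Singer metric of $X$ is then the geometric mean of the Reidemeister metrics of $M$ and $(M,W)$. This is the analogue for horns of the theorem of [ARS2], with no condition on dimensions or on the spectrum of the links.

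## Appendix A. Regularised metrics of Hilbert complexes

### A.1. Definition

Let $\mathcal C=(\mathcal H,d)$ be a Hilbert complex whose heat trace is $O(t^{-n/2})$. Let $\mathsf N$ be the degree, $\Theta(t)=\operatorname{Str}(\mathsf Ne^{-t\Delta})$, and $\gamma_E$ Euler's constant. For $\sigma\in\det H(\mathcal C)$ put
$$\ell_t(\sigma)=\log|\sigma|_{L^2}^2-J(t)+\Theta(\infty)(\log t+\gamma_E),\qquad J(t)=\int_t^\infty(\Theta(u)-\Theta(\infty))\frac{du}u .$$
A function of $t$ is *negligible* if, as $t\to0$, it has the form
$$\sum_{j=1}^nc_jt^{-j/2}+c(\log t+\gamma_E)+O(t^\delta),\qquad\delta>0.$$
We write $\simeq$ for equality modulo negligible functions.

**Lemma A.1.1.** *Suppose $\ell_t(\sigma)\simeq$ a constant. Then $\zeta$ extends meromorphically to $\operatorname{Re}s>-\delta$, is regular at $0$, and the constant is $\ell(\sigma)$.*

*Proof.* Integration by parts gives $\zeta(s)=s\,\Gamma(s)^{-1}\int_0^\infty t^{s-1}J(t)\,dt$. If $J=c_0-c(\log t+\gamma_E)+\sum c_jt^{-j/2}+O(t^\delta)$, then the integral continues, with polar part $c/s^2+(c_0-c\gamma_E)/s$ at $0$. Since $s/\Gamma(s)=s^2(1+\gamma_Es+\cdots)$, we get $\zeta(s)=c+c_0s+O(s^2)$. ∎

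For closed manifolds the hypothesis follows from the usual heat expansion.

Let $c>0$ lie outside the spectrum, and let $\mathcal C_{<c}$ be the subcomplex spanned by the eigenforms with eigenvalue below $c$. Its determinant line is $\det H(\mathcal C)$. Using $\int_t^\infty e^{-u\lambda}du/u=-\log\lambda-\varphi_t(\lambda)$, where $\varphi_t(\lambda)=\log t+\gamma_E-\int_0^t(1-e^{-u\lambda})\,du/u$, we find
$$\ell_t(\sigma)=\log|\sigma|^2_{\det\mathcal C_{<c}}+\sum_{\lambda<c}(-1)^qq\,\varphi_t(\lambda)-\sum_{\lambda>c}(-1)^qq\int_t^\infty e^{-u\lambda}\frac{du}u .\tag{A.1}$$
Here $q$ is the degree of the eigenform. Note that $\varphi_t$ is continuous at $0$.

The McKean–Singer formula gives
$$\ell_t(\mathcal C'\otimes\mathcal C'')=\chi(\mathcal C'')\ell_t(\mathcal C')+\chi(\mathcal C')\ell_t(\mathcal C''),\qquad\ell_t(\mathcal C[-q])\simeq(-1)^q\ell_t(\mathcal C).\tag{A.2}$$

### A.2. Change of inner product

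Keep $d$ fixed and use the inner product $\langle G\,\cdot,\cdot\rangle$, where $G$ is bounded, positive, invertible and of degree $0$. Part (i) below is due to Dodziuk [Dod], and part (iii) is the variation formula of [RS].

**Lemma A.2.1.**

1. *(i) The ordered positive eigenvalues change by at most a factor $\|G\|\|G^{-1}\|$.*
2. *(ii) If $G(\eta)$ is a smooth family, then $\|\partial_\eta^Ie^{-s\Delta}\|_1\le C\operatorname{Tr}e^{-s\Delta/(|I|+1)}$. The constant depends only on bounds for $G^{\pm1}$ and the derivatives of $G$.*
3. *(iii) If $G(u)$ is real analytic and $\alpha=G^{-1}\partial_uG$, then $\partial_u\ell_t=\operatorname{Str}(\alpha e^{-t\Delta})$.*

*Proof.* (i) Apply the min-max principle to $\|dv\|^2$ on $\mathcal H/\ker d$, with the quotient norm.

(ii) We may work at $G=1$. Let $G$ be complex and close to $1$, and let $|\arg z|\le3\pi/4$. The form $\langle Gdv,dw\rangle+z\langle Gv,w\rangle$ is uniformly coercive on the domain of $d$, for the norm $(\|dv\|^2+|z|\|v\|^2)^{1/2}$. By the Lax–Milgram lemma, $L_G=G^{-1}d^*Gd$ has a resolvent holomorphic in $G$, with $\|(L_G+z)^{-1}\|\le C/|z|$. So $e^{-sL_G}$ is holomorphic in $G$ and bounded uniformly in $s$.

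The same argument, for $d^*$ and $G^{-1}$, applies to $L'_G=dG^{-1}d^*G$. For positive $G$ we have $e^{-s\Delta}=e^{-sL_G}e^{-sL'_G}$. Cauchy's estimates therefore bound all its derivatives in operator norm, uniformly in $s$. Now write $e^{-s\Delta}$ as a product of $|I|+1$ equal factors. Each term of the Leibniz formula has an undifferentiated factor, which we estimate in trace norm.

(iii) By the holomorphy just proved, eigenvalues and eigenvectors can be chosen analytic in $u$ [Kat, Ch. VII]. Let $v$ be a coexact unit eigenvector of degree $q$, with eigenvalue $\lambda$, and put $w=dv/\sqrt\lambda$. Then $\dot\lambda/\lambda=\langle\alpha w,w\rangle-\langle\alpha v,v\rangle$.

The pair $(v,w)$ contributes $(-1)^q\int_t^\infty e^{-s\lambda}ds/s$ to $\ell_t$. The derivative of this is $(-1)^qe^{-t\lambda}(\langle\alpha v,v\rangle-\langle\alpha w,w\rangle)$. The derivative of $\log|\sigma|^2_{L^2}$ is the supertrace of $\alpha$ compressed to $\ker\Delta$. The sum converges locally uniformly by (i). ∎

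### A.3. Degeneration

Let $\alpha$ be bounded, self-adjoint and of degree $0$. For $0<\epsilon\le1$, the complex with inner product $G=\epsilon^\alpha$ is isometric to $(\mathcal H,d_\epsilon)$, where $d_\epsilon=\epsilon^{\alpha/2}d\,\epsilon^{-\alpha/2}$. Let $\mathcal C_0$ be a Hilbert complex on a closed graded subspace of $\mathcal H$, with orthogonal projection $\Pi$. Assume that
$$\|(D_\epsilon-i)^{-1}-(D_0-i)^{-1}\Pi\|\le C\epsilon^{1/2},\qquad\operatorname{Tr}e^{-t\Delta_\epsilon}\le Ct^{-n/2}\quad(t\le1).\tag{A.3}$$

Let $E\subset\mathcal C$ be a finite-dimensional subcomplex, with a homogeneous basis $e_i$ of weights $w_i$. Assume that $d$ does not decrease weights, and let $\partial_0$ be its weight-preserving part. Assume that the vectors $\iota_\epsilon e_i=\epsilon^{(\alpha-w_i)/2}e_i$ converge as $\epsilon\to0$. Assume finally that $\iota_0=\Pi\lim\iota_\epsilon$ is a quasi-isomorphism from $(E,\partial_0)$ to $\mathcal C_0$. Put $S=\sum_i(-1)^{\deg e_i}w_i$.

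**Lemma A.3.1.** *The inclusion $E\subset\mathcal C$ is a quasi-isomorphism. For $\sigma\in\det E$,*
$$\ell_t(\mathcal C)(\sigma)-\ell_t(\mathcal C_0)(\iota_0\sigma)=\int_{t^{n+6}}^1\big(\operatorname{Str}(\alpha e^{-t\Delta_\epsilon})-S\big)\frac{d\epsilon}\epsilon+O(t).\tag{A.4}$$

*Proof.* The map $\iota_\epsilon$ is a chain map for a differential $\partial_\epsilon$ on $E$, and $\partial_\epsilon\to\partial_0$. Choose $c>0$ below the positive spectrum of $\Delta_0$. Let $Q_\epsilon$ be the spectral projection of $\Delta_\epsilon$ for $[0,c]$. By (A.3), $Q_\epsilon\to Q_0\Pi$ and $d_\epsilon Q_\epsilon\to0$ in norm.

So the mapping cones of $Q_\epsilon\iota_\epsilon$ are finite-dimensional complexes converging to the cone of $Q_0\iota_0$, which is acyclic. They are therefore acyclic for small $\epsilon$, which proves the first claim. Their torsions also converge. By (A.1), convergence of the eigenvalues and the uniform trace bound, for each fixed $t$,
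$$\ell_t(\mathcal H,d_\epsilon)(\iota_\epsilon\sigma)\longrightarrow\ell_t(\mathcal C_0)(\iota_0\sigma).$$
The left side is $\ell_t(\sigma)-S\log\epsilon$, computed with the inner product $\epsilon^\alpha$. By Lemma A.2.1(iii), its derivative in $\log\epsilon$ is the bracket in (A.4).

Now $e^{-t\Delta}$ is a function of $(1+\Delta)^{-1}$ whose $C^2$ norm is $O(t^{-2})$. Hence $\|e^{-t\Delta_\epsilon}-e^{-t\Delta_0}\Pi\|\le C\epsilon^{1/2}t^{-2}$. Writing the heat operators as squares gives the bound $C\epsilon^{1/2}t^{-2-n/2}$ in trace norm.

Thus the bracket converges at this rate as $\epsilon\to0$. Its limit is zero, because its integral against $d\epsilon/\epsilon$ converges. The range $\epsilon\le t^{n+6}$ therefore contributes $O(t)$. ∎

## Appendix B. The Sturm–Liouville problem of the harmonic part

### B.1. Spectrum and torsion

Let $\mathcal I^q_\pm$ be the de Rham complex of $(0,r]$ with the weight $h_r^{f-2q}$. Its core consists of the smooth forms that near $0$ are constant functions, for the sign $+$, or vanish, for the sign $-$. At $r$ we take the absolute or the relative condition.

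Put $A=\kappa(f-2q)$. The sign $+$ occurs for $A\ge0$, and the sign $-$ for $A\le0$. If $A\ne0$, then $|A|>1$. After removing the weight, the solutions of $Du=0$ behave like $x^{\pm A/2}$, so $0$ is a limit point and the closed extension is unique.

The absolute complex $\mathcal I^q_+$ has cohomology generated by $1$. The relative complex $\mathcal I^q_-$ has cohomology generated by a $1$-form of integral $1$. The other two complexes are acyclic. We evaluate $\ell$ on these generators.

**Lemma B.1.1.** *The heat traces are $O(t^{-1/2})$, and*
$$\ell_t(\mathcal I^q_\pm,\mathrm{abs})+\ell_t(\mathcal I^q_\pm,\mathrm{rel})\simeq\log\frac{4^{\nu_q-1}\Gamma(\nu_q)^2}{\pi}-\log2 .$$

*Proof.* Let $\varphi$ be smooth and vanish near $0$. The regular heat expansion gives $\operatorname{Str}(\varphi e^{-t\Delta})=\frac12\varphi(r)+O(\sqrt t)$ for the absolute condition, and the opposite constant for the relative one. By Lemma A.2.1, we may therefore replace the weight by $x^A$. The Hodge star exchanges the two signs and the two boundary conditions, so we may assume that the sign is $+$.

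Write $\nu=\nu_q=(A+1)/2$. The eigenfunctions of degree $0$ are $x^{1-\nu}J_{\nu-1}(\sqrt\lambda x)$. The positive eigenvalues are given by $J_\nu(r\sqrt\lambda)=0$ in the absolute case, and by $J_{\nu-1}(r\sqrt\lambda)=0$ in the relative case.

For the zeros of $J_\mu$, the heat trace has the form $c_1t^{-1/2}+c_0+O(\sqrt t)$, and the zeta determinant is
$$\det\nolimits_\mu=\frac{\sqrt{2\pi}\,r^{\mu+1/2}}{2^\mu\,\Gamma(\mu+1)}.$$
See [Les1] for $\mu\ge0$; the case $\mu=-1/2$ is elementary. Since $\|1\|^2=r^{2\nu}/2\nu$, the required sum is
$$\log\frac{r^{2\nu}}{2\nu\,\det_\nu\det_{\nu-1}}=\log\frac{4^{\nu-1}\Gamma(\nu)^2}{2\pi}.\qquad∎$$

Finally, take the weight $x^A$ on $(0,8]$, with the absolute condition at $8$. The Euler characteristic is $1$ for the sign $+$ and $0$ for the sign $-$. Subtracting the regular expansion with $\varphi=1-\psi$ gives
$$\operatorname{Str}(\psi e^{-s\Delta})=\pm\tfrac12+O(\sqrt s).\tag{B.1}$$
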